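\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ms}{\mathbf m}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The optimal volume bound for stability conditions on product varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

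\begin{abstract}
Starting from any stability condition on a smooth projective variety $X$, we construct stability conditions on $X\times Y$ for every projective scheme $Y$. They exist above a volume that depends only on the dimension and the Castelnuovo--Mumford regularity of $Y$, and this bound is optimal. It is zero for curves, where we recover a theorem of Y.~Liu without its discreteness assumption. For smooth $Y$ we also obtain a family over a translate of the whole complexified ample cone.
\end{abstract}
\maketitle

\section{Introduction}

Stability conditions on triangulated categories were defined by Bridgeland \cite{Bri07}. Liu proved that a stability condition with discrete central charge on a smooth projective variety $X$ gives a family of stability conditions on $X\times C$, for any smooth projective curve $C$ \cite[Theorem 1.1]{Liu21}; see \cite{LMP,Hom26} for refinements. This was the starting point of C.~Li's proof that every smooth projective variety $Y$ has stability conditions \cite{Li26}, extended to projective schemes in \cite{LLL}. That construction needs large volume. Cheng and Feyzbakhsh \cite{CF26} gave an explicit bound, which grows with the dimension of the ambient projective space. For threefolds with trivial canonical bundle, prescribed central charges are realized in \cite{OAI26}, with one threshold on an open set of directions. In this paper we replace the curve in Liu's theorem by an arbitrary $Y$, keep the stability condition on $X$ arbitrary, and determine how much volume is needed.

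Let $\Stab(X)$ be the space of stability conditions $\sigma=(Z,\cP)$ on $D(X)$ with the support property for a fixed homomorphism $v\colon K(X)\to\Lambda$ to a lattice. We assume neither that $v$ is numerical nor that $Z$ is discrete. Let $Y$ be a projective scheme of dimension $n\ge1$, with an ample globally generated line bundle $\cO(1)$. Choose $m\ge1$ such that $\cO_Y$ is $m$-regular, that is, $H^i(Y,\cO(m-i))=0$ for $i>0$. As in \cite{Liu21}, an object $E\in D(X\times Y)$ has a polynomial
\[
L_E(t)=Z\bigl(p_*E(t)\bigr)
\]
of degree at most $n$, where $p$ is the projection to $X$. Put
\[
a_{m,n}=\inf\Bigl\{a>0 \;\Big|\; \sum_{j=1}^{\min(m,n)}\arctan\frac{m+n+1-2j}{2a}<\frac\pi2\Bigr\}.
\]

\begin{theorem}\label{main}
There is a continuous family of stability conditions on $D(X\times Y)$ with central charges $E\mapsto L_E(-z)$, parametrized by
\[
(\sigma,z)\in\Stab(X)\times\{z\in\CC\mid\im z>a_{m,n}\}.
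\]
The bound is optimal. If $m,n\ge2$ and $Y$ is a double cover of $\PP^n$ with $\pi_*\cO_Y=\cO\oplus\cO(-m)$, then for no $\sigma$ does the family extend continuously to $z=\frac{n+1-m}2+ia_{m,n}$.
\end{theorem}

We have $a_{m,1}=0$, so for curves, singular or not, every volume is allowed. Liu's central charges are those with $z\in i\RR_{>0}$, up to rescaling imaginary parts. We also have $a_{1,n}=0$, so every volume is allowed for quadrics. In general $a_{m,n}<mn/\pi$. In characteristic zero, if $Y$ is smooth and $\cO(1)\otimes\omega_Y^{-1}$ is nef and big, we can take $m=n+1$, and the bound depends on the dimension alone. Optimality refers to the class of all $Y$ with given $m$ and $n$; a particular $Y$ may allow smaller volumes.

This family is part of a larger one. For a monic polynomial $f$ of degree $n$, let $\lambda_f$ be the linear form on polynomials in $t$ of degree at most $n$ which sends $\binom{t+k+n}{n}$ to $f(k)/n!$ for all $k$. Let $\Omega_{m,n}$ be the set of $f$ whose roots $z_1,\dots,z_n$ lie in the upper half-plane and satisfy the following condition: the angles subtended at $z_1,\dots,z_n$ by any real interval of length $m$ have sum less than $\pi$. Describing central charges by polynomials with a separation condition on the roots is an idea of \cite{Li25}.

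\begin{theorem}\label{poly}
There is a continuous family of stability conditions on $D(X\times Y)$, parametrized by $(\sigma,f)\in\Stab(X)\times\Omega_{m,n}$, with central charges $E\mapsto\lambda_f(L_E)$. They satisfy the support property for $E\mapsto (v(p_*E(j)))_{0\le j\le n}\in\Lambda^{n+1}$. If $F$ is $\sigma$-semistable and $y\in Y$, then $F\boxtimes\cO_y$ is semistable of the same phase.
\end{theorem}

In particular, one explicit rational correction removes the volume bound.

\begin{corollary}\label{all}
Let $f_0(k)=\prod_{j=1}^n(k+jm)$. For every $\sigma$ and every $z$ with $\im z>0$, the function $E\mapsto\lambda_{f_0}(L_E(t-z))$ is the central charge of a stability condition on $D(X\times Y)$.
\end{corollary}

Finally we let the polarization vary. Fix line bundles $M_1,\dots,M_\rho$ lifting a basis of $N^1(Y)$. For $\xi=\sum\xi_jM_j\in N^1(Y)_\CC$, define $e^{\xi}=\prod M_j^{\xi_j}\in K(Y)_\CC$ by the binomial series.

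\begin{theorem}\label{cone}
Let $Y$ be a smooth projective variety and let $\Gamma\in K(Y)_\CC$ have rank one. There is an ample class $\omega_0$, independent of $X$ and $\sigma$, and a continuous family of stability conditions on $D(X\times Y)$ with central charges
\[
E\mapsto Z\bigl(p_*(E\otimes\Gamma e^{-\xi})\bigr),
\]
parametrized by $\sigma\in\Stab(X)$ and all $\xi\in N^1(Y)_\CC$ such that $\im\xi-\omega_0$ is ample.
\end{theorem}

The proof has three ingredients. The first is a version of Polishchuk's inducing theorem \cite{Pol07} in which phases may drop by any $\varepsilon<1$. Z.~Li \cite{ZLi26} treated small $\varepsilon$ for Azumaya algebras. We follow his construction of the t-structures, and reach all $\varepsilon<1$ with the summation by parts used in \cite[Section 4]{Liu21}. The second is a sharp comparison of phases in a linear family of stability conditions. The third is the descent from $(\PP^1)^n$ to $\PP^n$ of \cite{Li26}. We then pass to $Y$ along a finite map to $\PP^n$, where earlier constructions use an embedding.

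\subsection*{Outline of this paper}
Section \ref{s2} compares phases, and Section \ref{s3} proves the inducing theorem. Theorems \ref{main} and \ref{poly} are proved in Section \ref{s4}, and Theorem \ref{cone} in Section \ref{s5}.

\subsection*{Notation and conventions}
The ground field is algebraically closed, of any characteristic, and points are closed. We write $D(-)$ for the bounded derived category of coherent sheaves. Functors are derived, and pullbacks from the factors of a product are often omitted. We write $\HH$ for the open upper half-plane, and $\Delta$ for its complement in the Riemann sphere $\widehat\CC$.

\section{Stability conditions}\label{s2}

A stability condition $\tau=(Z,\cP)$ always has the support property for some lattice, and in a continuous family the lattice is fixed. We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors $E_i$ of $E$, and $\ms(E)=\sum|Z(E_i)|$ for the mass. Distance means distance of slicings. If $E\in\cP[\phi-\eta,\phi+\eta]$ with $\eta<\frac12$, then $|Z(E)|\ge\cos(\pi\eta)\,\ms(E)$. We use the following results.
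\begin{itemize}
\item[(S1)] The map $\tau\mapsto Z$ is a local homeomorphism. If $Z'$ factors through the lattice and $|Z'-Z|<\sin(\pi\eta)|Z|$ on semistable objects, with $\eta<\frac18$, then $Z'$ is the central charge of a stability condition at distance less than $\eta$ \cite[Theorem 7.1]{Bri07}, \cite[Lemma 4.5]{Bri08}.
\item[(S2)] In a continuous family, the support constant is locally uniform, semistability of an object is closed, and stability is open \cite[Section 3]{BM11}.
\item[(S3)] Mass is subadditive on exact triangles \cite[Proposition 3.3]{Ike21}.
\item[(S4)] If $Z$ takes values in $\mathbb Q+i\mathbb Q$, then $\cP(0,1]$ is noetherian \cite[Proposition 5.0.1]{AP06}.
\end{itemize}

\begin{definition}
Let $\Phi$ be an exact functor between categories with stability conditions $\tau=(Z,\cP)$ and $\tau'=(Z',\cP')$. It \emph{lowers phases by at most $\varepsilon$} if $\Phi\cP(\phi)\subset\cP'(\ge\phi-\varepsilon)$ for all $\phi$, and \emph{raises phases by at most $\varepsilon$} if $\Phi\cP(\phi)\subset\cP'(\le\phi+\varepsilon)$. If both hold, it has \emph{amplitude at most $\varepsilon$}. We say that $\tau$ is \emph{induced} from $\tau'$ if $Z=Z'\circ\Phi$ and $\Phi$ has amplitude at most $\varepsilon$ for some $\varepsilon<1$.
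\end{definition}

A functor lowers phases by at most $\varepsilon$ if and only if its right adjoint raises them by at most $\varepsilon$.

\begin{lemma}\label{compare}
Suppose that $\Phi$ has amplitude at most $1$, and let $E\neq0$.
\begin{itemize}
\item[(a)] If $Z'(\Phi A)/Z(A)\in\HH\cup\RR_{>0}$ for all semistable $A$, then $\phi^+(E)\le\phi^+(\Phi E)$.
\item[(b)] If these ratios lie in $(-\HH)\cup\RR_{>0}$, then $\phi^-(E)\ge\phi^-(\Phi E)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A\to E\to C$ be the triangle of the first HN factor, and let $\alpha$ be the phase of $A$. Then $\Phi C[-1]\in\cP'(<\alpha)$. If also $\Phi E\in\cP'(<\alpha)$, then $\Phi A\in\cP'[\alpha-1,\alpha)$, which contradicts the assumption in (a). Part (b) is dual.
\end{proof}

Hence two stability conditions with the same central charge and distance at most $1$ are equal. If $\tau$ is induced from $\tau'$, then
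\begin{equation}\label{sandwich}
\phi^-(\Phi E)\le\phi^-(E)\le\phi^+(E)\le\phi^+(\Phi E).
\end{equation}
So two stability conditions induced from $\tau'$ by $\Phi$ are at distance less than $1$, and coincide.

By \eqref{sandwich}, $E$ is semistable if $\Phi E$ is. The same holds for stability. Indeed, let $0\to A\to E\to C\to0$ be exact in $\cP(\phi)$, with $\Phi E$ stable. Then $\Phi A\in\cP'[\phi-\varepsilon,\phi]$ and $\Phi C\in\cP'[\phi,\phi+\varepsilon]$. Their charges force both into $\cP'(\phi)$, so $A$ or $C$ is zero.

The next lemma uses a wall-crossing induction in the style of \cite[Appendix A]{BMS16}.

\begin{lemma}\label{linear}
Let $\alpha\le0\le\beta$ with $\beta-\alpha<1$, and let $S\subset\CC^*$ be the sector of arguments in $[\pi\alpha,\pi\beta]$. Let $\Sigma\subset S$ be a compact set containing $1$. Suppose that $\tau_w$, $w\in\widehat\CC\setminus\Sigma$, is a continuous family with central charges $(Z'-wZ)/(1-w)$. Then
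\[
\cP_\infty(\phi)\subset\cP_0[\phi+\alpha,\phi+\beta],\qquad |Z'(E)|\le\max_{w\in\Sigma}|w|\cdot\ms_\infty(E).
\]
\end{lemma}
\begin{proof}
Let $D\subset\widehat\CC\setminus\Sigma$ be a closed round disc. We claim that if $A$ is semistable at some point of $D$, then its charge has no zero on $D$. In other words, $Z'(A)/Z(A)\notin D$.

In the coordinate $s=1/(1-w)$, the set $D$ is a disc in $\CC$, and the charges are $Z_s=Z+sW$ with $W=Z'-Z$. Suppose that $A$ is semistable at $s\in D$ and that its charge vanishes at $s_A\in D$. Move along the segment from $s$ to $s_A$, so that the absolute value of the charge decreases. By (S2) we reach a point $u$ where $A$ is strictly semistable. Let $A_i$ be its stable factors there, and $s_{A_i}\in\widehat\CC$ the zeros of their charges. Then
\[
\frac1{u-s_A}=\frac{W(A)}{Z_u(A)}=\sum_i\frac{Z_u(A_i)}{Z_u(A)}\cdot\frac1{u-s_{A_i}}
\]
is a convex combination. The image of $\widehat\CC\setminus D$ under $x\mapsto1/(u-x)$ is convex, so some $s_{A_i}$ lies in $D$. Moreover $|Z_u(A_i)|\le|Z_s(A)|-c$, where $c>0$ is a lower bound for the masses of nonzero objects over $D$. This step cannot be repeated indefinitely, which proves the claim.

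The discs $\{|w|\ge R\}$ give the second assertion. Next take for $D$ the complements of the open half-planes through $0$ which contain $S$. We find that $Z'(A)/Z(A)\in S$ whenever $A$ is semistable at a point of $(-S)\cup\{0,\infty\}$.

The charges $Z^r=(1-r)Z+re^{-i\pi\alpha}Z'$, $r\in[0,1]$, are nonzero multiples of the charges at such points. They therefore define a path from $\tau_\infty$ to $\tau_0$ with phases shifted by $-\alpha$. If $A$ is semistable somewhere on the path and $r<r'$, then $Z^{r}(A)/Z^{r'}(A)\in(-\HH)\cup\RR_{>0}$. Subdivide the path and apply Lemma \ref{compare}(b) to the identity functor. This shows that $\phi^-(E)$ is nondecreasing along the path, so $\cP_\infty(\phi)\subset\cP_0(\ge\phi+\alpha)$. The upper bound follows in the same way, using $e^{-i\pi\beta}$ and Lemma \ref{compare}(a).
\end{proof}

\section{Induced t-structures and central charges}\label{s3}

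Let $\Phi\colon\widehat\cD\to\widehat\cD'$ be a conservative exact functor of compactly generated stable $\infty$-categories. Assume that it commutes with direct sums and has a left adjoint $\Psi$. Let $\cD'\subset\widehat\cD'$ be the compact objects, and put $\cD=\Phi^{-1}(\cD')$. In our applications, $\widehat\cD$ and $\widehat\cD'$ are quasi-coherent derived categories, and $\cD$ and $\cD'$ are the bounded coherent ones.

\begin{theorem}\label{induce}
Let $\tau'$ be a stability condition on $\cD'$. Suppose that $\Phi\Psi$ preserves $\cD'$ and lowers phases by at most $\varepsilon\in[0,1)$. Then $\tau'$ induces a stability condition $\tau$ on $\cD$. The functor $\Phi$ has amplitude at most $\varepsilon$, and $\ms'(\Phi E)\le C\,\ms(E)$ for a constant $C$. Moreover, $\cP(>\phi)$ lies in the subcategory $\widehat U_\phi$ generated by $\Psi\cP'(>\phi)$ under colimits and extensions.
\end{theorem}

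By the mass bound, $\tau$ has the support property for the lattice of $\tau'$. It depends continuously on $\tau'$, because a small deformation of $\tau$ is induced from the corresponding deformation of $\tau'$.

\begin{proof}
Put $\kappa=(1-\varepsilon)/2$, $Z=Z'\circ\Phi$ and $\mu(E)=\ms'(\Phi E)$. By the support property, $Z$ takes finitely many values on objects with bounded $\mu$.

\emph{Step 1: t-structures.} By \cite[Proposition 1.4.4.11]{Lur}, $\widehat U_\psi$ is the aisle of a t-structure. Likewise $\cP'(>\psi)$ generates a t-structure $(\widehat\cP'(>\psi),\widehat\cP'(\le\psi))$ on $\widehat\cD'$, which extends the one on $\cD'$. Let $E\in\cD$, and let $A\to E\to C$ be its truncation triangle for $\widehat U_\psi$. Then $\Phi A\in\widehat\cP'(>\psi-\varepsilon)$ by assumption, and $\Phi C\in\widehat\cP'(\le\psi)$ by adjunction.

Rotate $\tau'$ so that its heart becomes $\cP'(\psi-\varepsilon-\kappa,\psi+\kappa]$, and deform it by less than $\kappa$ to have rational charge. The new heart $\mathcal N$ is noetherian by (S4). Its t-structure extends to $\widehat\cD'$ with heart $\operatorname{Ind}(\mathcal N)$ \cite[Proposition 2.13]{AGH}. For this t-structure, $\Phi A$ lies in degrees $\le0$ and $\Phi C$ in degrees $\ge0$. So $\Phi A$ and $\Phi E$ have the same truncation in negative degrees, and $H^0(\Phi A)\subset H^0(\Phi E)$. Subobjects in $\operatorname{Ind}(\mathcal N)$ of objects of $\mathcal N$ lie in $\mathcal N$. Hence $A\in\cD$.

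We obtain t-structures $(U_\psi,V_\psi)$ on $\cD$, with $U_\psi$ decreasing in $\psi$ and $U_{\psi+1}=U_\psi[1]$. They satisfy
\[
V_\psi=\Phi^{-1}\cP'(\le\psi),\qquad \Phi^{-1}\cP'(>\psi)\subset U_\psi\subset\Phi^{-1}\cP'(>\psi-\varepsilon).
\]
For the first inclusion, if $\Phi E\in\cP'(>\psi)$, then $\Phi C$ is an extension of $\Phi A[1]$ by $\Phi E$. It lies in $\cP'(>\psi)$, so it vanishes. In particular, these t-structures are bounded.

\emph{Step 2: two estimates.} Let $\cB=U_{-\kappa}\cap V_{1-\kappa}$, a heart with $\Phi\cB\subset\cP'(\kappa-1,1-\kappa]$. Let $\cT\subset\cB$ consist of the objects whose nonzero quotients all have $\im Z>0$. Let $\cF$ consist of those whose subobjects all have $\im Z\le0$. Fix an integer $N$ with $\varepsilon+1/N<1$, and put $\beta=1/(2N)$, $b=\cot\pi\beta$ and $c=\cos\pi(\varepsilon/2+\beta)>0$. We claim that for $T\in\cT$ and $F\in\cF$,
\begin{equation}\label{abel}
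\re Z(T)+b\im Z(T)\ge c\,\mu(T),\qquad \re Z(F)-b\im Z(F)\ge c\,\mu(F).
\end{equation}

Put $\psi_j=-\kappa+j/N$. An object of $\cB$ has a filtration with factors $G_j\in U_{\psi_{j-1}}\cap V_{\psi_j}$, where $G_N$ is a subobject and $G_1$ a quotient. The phases of $\Phi G_j$ are within $\varepsilon/2+\beta$ of $s_j=-\frac12+(2j-1)\beta$. Write $Z(G_j)=x_j+iy_j$ and $t_j=\tan\pi s_j$. Then $x_j+t_jy_j\ge c\,\mu(G_j)$ and $-b=t_1<\dots<t_N=b$. With $y=\sum y_j$, summation by parts gives
\begin{align*}
\sum t_jy_j&=by-\sum_{j<N}(t_{j+1}-t_j)(y_1+\dots+y_j)\\
&=-by+\sum_{j<N}(t_{j+1}-t_j)(y_{j+1}+\dots+y_N).
\end{align*}
The first line is at most $by$ for $T$, and the second is at most $-by$ for $F$. Together with (S3), this proves \eqref{abel}.

Next we show that there is $c'>0$ such that, for $A\subset E$ in $\cB$,
\begin{equation}\label{sub}
c'\mu(A)\le3\mu(E)-\im Z(A).
\end{equation}
Let $\ell_je^{i\pi\varphi_j}$ be the charges of the HN factors of $\Phi A$. For $s\in\{-\kappa,0\}$ we have $\Phi(E/A)\in\cP'(\le s+1)$. So $H^0(\Phi A)\subset H^0(\Phi E)$ in the heart $\cP'(s,s+1]$, and hence $\sum\ell_j\max(0,\sin\pi(\varphi_j-s))\le\mu(E)$. Add the inequality for $s=-\kappa$ to twice the one for $s=0$, and subtract $\im Z(A)$. The left side becomes
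\[
\sum\ell_j\bigl(\max(0,\sin\pi(\varphi_j+\kappa))+|\sin\pi\varphi_j|\bigr).
\]
The function in brackets has a positive minimum on $[\kappa-1,1-\kappa]$, which gives \eqref{sub}.

\emph{Step 3: tilting.} By \eqref{sub}, every $E\in\cB$ has a subobject $A$ which maximizes $\im Z$ and, subject to this, minimizes $\re Z$. Then $E/A\in\cF$. Suppose that $A'\subsetneq A$ and $\im Z(A/A')\le0$. Then $A'$ is also a maximizer, so $A/A'\in\cF$. Now \eqref{abel} gives $\re Z(A/A')>0$, contrary to the choice of $A$. Thus $A\in\cT$, and $(\cT,\cF)$ is a torsion pair. By \eqref{abel}, $Z$ is a stability function on the tilt $\mathcal A=\langle\cF[1],\cT\rangle$.

Fix $E\in\mathcal A$ and $r\in\RR$, and let $A\subset E$ in $\mathcal A$ have $\re Z(A)\le r$. Take cohomology with respect to $\cB$. Then $H^{-1}(A)\subset H^{-1}(E)$ with quotient in $\cF$, so \eqref{sub} bounds $\mu(H^{-1}(A))$. The real and imaginary parts of $Z(H^0(A))$ are then bounded above, so \eqref{abel} bounds $\mu(H^0(A))$. Hence $Z(A)$ takes finitely many values. So the HN polygon of $E$ is polyhedral on the left, and $E$ has an HN filtration \cite[Section 3]{Bay19}. Let $\tau=(Z,\cP)$ be the resulting pair.

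By \eqref{abel}, the charges of nonzero objects of $\cT$ have phase in $(0,1-\beta)$, and those of $\cF[1]$ have phase in $(\beta,1]$. Let $E\in\mathcal A$ be semistable, with canonical sequence $0\to F[1]\to E\to T\to0$. If both ends are nonzero, semistability puts both phases in $(\beta,1-\beta)$. In all cases $|Z(F)|+|Z(T)|\le|Z(E)|/\sin\pi\beta$. Now \eqref{abel} gives $\mu(E)\le C|Z(E)|$, which proves the mass bound and the support property. The same phase bounds give $\cP[-\beta,\beta]\subset\cB$. Therefore
\begin{equation}\label{between}
U_{1-\kappa}\subset\cP(>\phi)\subset U_{-\kappa}\qquad\text{for }|\phi|\le\beta.
\end{equation}

\emph{Step 4: amplitude.} The remaining assertions follow if, for all $\phi$,
\begin{equation}\label{star}
U_{\phi+\varepsilon}\subset\cP(>\phi)\subset U_\phi.
\end{equation}
First let $|\phi|\le\beta$, and note that $\beta<\kappa$. By \eqref{between}, the categories $\cB\cap\cP(\phi,\phi+1]$ and $\cB\cap\cP(\phi-1,\phi]$ form a torsion pair in $\cB$. The torsion-free quotient of an object of $\cB\cap U_{\phi+\varepsilon}$ lies in $U_{\phi+\varepsilon}$, so $\Phi$ sends it to $\cP'(\phi,\phi+1]$. Comparing charges shows that it is zero. Similarly, the torsion part of an object of $\cB\cap V_\phi$ is sent to $\cP'(\phi-1,\phi]$, so it is zero. This proves \eqref{star} for $|\phi|\le\beta$.

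At most one stability condition with charge $Z$ satisfies \eqref{star} for $\phi=0$. Indeed, two of them give torsion pairs $(\cT_j,\cF_j)$ in $\cB$. Charges show that $\cT_1\cap\cF_2=\cT_2\cap\cF_1=0$, so the two pairs agree.

After rotating by any $\gamma\in\RR$, the construction gives a stability condition $\tau^\gamma$ with charge $Z$ which satisfies \eqref{star} for $|\phi-\gamma|\le\beta$. By this uniqueness, applied after rotation, $\tau^\gamma$ is locally constant in $\gamma$. So $\tau^\gamma=\tau$ for all $\gamma$, and \eqref{star} holds for all $\phi$.
\end{proof}

\section{Existence of stability conditions}\label{s4}

\begin{definition}
A stability condition $\tau$ on $D(X\times Y)$ \emph{lies over} $\sigma$ if:
\begin{itemize}
\item[(A)] for each $y\in Y$, the functor $F\mapsto F\boxtimes\cO_y$ preserves charges and has amplitude $0$;
\item[(B)] for each perfect complex $G$ on $Y$, there is $C_G$ with $\ms_\sigma(p_*(E\otimes G))\le C_G\,\ms_\tau(E)$ for all $E$.
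\end{itemize}
\end{definition}

By (S3), it suffices to check (B) on thick generators. Condition (B) gives the support property for $E\mapsto(v(p_*(E\otimes G_j)))_j$, for any finite list of $G_j$ such that the charge factors through this map.

The following lemma adapts the restriction arguments of \cite{Li25,LMP}.

\begin{lemma}\label{unique}
Let $Y$ be smooth and equidimensional, and let $H$ be the square of a very ample line bundle, or $\cO(1)$ if $Y=\PP^1$. Consider stability conditions on $D(X\times Y)$ for which $\otimes H^{-1}$ lowers phases by at most $1$.
\begin{itemize}
\item[(a)] If each functor $F\mapsto F\boxtimes\cO_y$ preserves charges and has amplitude at most $1$, then {\rm(A)} holds.
\item[(b)] Two such stability conditions which satisfy {\rm(A)} and have the same charge are equal.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\dim Y$. Dimension $0$ follows from Lemma \ref{compare}. In positive dimension, every point $y$ lies on a smooth divisor $i\colon Y'\hookrightarrow Y$ in $|H|$. For a square $H$, this is the usual dimension count, since the sections vanishing at $y$ generate the first jets at all other points and the cotangent space at $y$.

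The functor $i_*i^*$ is the cone of $\otimes H^{-1}\to\mathrm{id}$, so it does not lower phases. Theorem \ref{induce} gives a stability condition on $D(X\times Y')$ for which $i_*$ has amplitude $0$. It inherits the hypotheses, and (a) follows.

For (b), call the stability conditions $\tau_1$ and $\tau_2$. By induction they give the same HN filtration to every object pushed forward from $X\times Y'$. A Koszul complex resolves $H$ by sums of $H^{-j}$ in degree $-j$, for $j\ge0$. So $\otimes H$ does not lower phases, and $\otimes H^{-1}$ does not raise them. Hence $E\otimes\cO_{Y'}$ has phases in $[\phi^-(E),\phi^+(E)+1]$ for either stability condition.

Let $E\in\cP_1(\phi)$, and let $A\to E\to C$ be the triangle of its first $\tau_2$-factor, of phase $\alpha$. Suppose that $\alpha>\phi+1$. Then $E\otimes\cO_{Y'}$ and $C\otimes\cO_{Y'}[-1]$ lie in $\cP_2(<\alpha)$, while $A\otimes\cO_{Y'}\in\cP_2(\ge\alpha)$. So $A\otimes\cO_{Y'}=0$ for all $Y'$, which is impossible. By symmetry the distance is at most $1$, and $\tau_1=\tau_2$.
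\end{proof}

Let $\mathcal U_n$ be the set of polynomials $h(t_1,\dots,t_n)$, of degree at most one in each variable, which have no zero on $\Delta^n$ when viewed as sections of $\cO(1,\dots,1)$ on $\widehat\CC^n$. We normalize the coefficient of $t_1\cdots t_n$ to be $1$. For a line bundle $M$, we write $\tau\otimes M$ for the image of $\tau$ under $\otimes M$.

\begin{prop}\label{lines}
There is a continuous family $\sigma_h$ on $D(X\times(\PP^1)^n)$, parametrized by $\Stab(X)\times\mathcal U_n$, with
\[
Z_h(F\boxtimes\cO(k))=Z(F)h(k)\qquad(k\in\mathbb Z^n).
\]
Each $\sigma_h$ lies over $\sigma$, and $\sigma_h\otimes\cO(k)=\sigma_{h(\cdot-k)}$. If $F$ is $\sigma$-stable, then $F\boxtimes\cO(k)$ is $\sigma_h$-stable.
\end{prop}

Before the proof, we note a consequence of the statement for a given $n$. Using the $\CC$-action, we may allow any nonzero leading coefficient, together with a choice of its argument. For two such polynomials, $\arg(g/h)$ is then a well-defined continuous function on $\Delta^n$. If $\beta-\alpha<1$, then
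\begin{equation}\label{sharp}
\arg(g/h)\in[\pi\alpha,\pi\beta]\text{ on }\Delta^n\quad\Longrightarrow\quad\cP_h(\phi)\subset\cP_g[\phi+\alpha,\phi+\beta].
\end{equation}
To see this, normalize $g$ and $h$, and put $\Sigma=(g/h)(\Delta^n)$. Then $(g-wh)/(1-w)\in\mathcal U_n$ for $w\notin\Sigma$, so Lemma \ref{linear} applies.

\begin{proof}
We use induction, starting from $\sigma$ for $n=0$. Put $X'=X\times(\PP^1)^{n-1}$, and write
\[
h(t',t_n)=h_\infty(t')\,(t_n-\zeta(t')),
\]
where $h_\infty\in\mathcal U_{n-1}$ and $\zeta\colon\Delta^{n-1}\to\HH$ is continuous. For $k=-1,0$, let $h_k=h(\cdot,k)$, with $\arg(h_k/h_\infty)\in(-\pi,0)$. Let $(Z_k,\cP_k)$, for $k=-1,0,\infty$, be the corresponding stability conditions on $X'$. We have $\arg(h_0/h_{-1})\in(0,\pi)$. By compactness and \eqref{sharp}, there is $\kappa>0$ with
\begin{equation}\label{three}
\cP_{-1}(\phi)\subset\cP_0[\phi+\kappa,\phi+1-\kappa],\qquad\cP_\infty(\phi)\subset\cP_k[\phi-1,\phi]\quad(k=-1,0).
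\end{equation}

Let $q\colon X'\times\PP^1\to X'$ be the projection, and put $\Phi(E)=(q_*E(-1),q_*E)$. By Beilinson's resolution, $\Phi$ is conservative and detects bounded coherent complexes. Its left adjoint is given by
\[
\Psi(F_0,F_1)=F_0\boxtimes\cO(1)\oplus F_1\boxtimes\cO,\qquad\Phi\Psi(F_0,F_1)=(F_0,\,F_0^{\oplus2}\oplus F_1).
\]
On the target take the charge $-Z_{-1}(F_0)+Z_0(F_1)$ and the slicing $\cP'(\phi)=\cP_{-1}(\phi-1)\times\cP_0(\phi)$. By \eqref{three}, $\Phi\Psi$ lowers phases by at most $1-\kappa$. Theorem \ref{induce} gives a continuous family $\sigma_h$. Its charge is $Z_h$, because $h=(t_n+1)h_0-t_nh_{-1}$. Condition (B) follows from the mass bound and induction. So does the stability of $F\boxtimes\cO$, from $\Phi(F'\boxtimes\cO)=(0,F')$.

The functor $E\mapsto\Phi(E(-1)[1])$ commutes with colimits, and sends $\Psi(F_0,F_1)$ to $(F_1,F_0[1])$. By \eqref{three}, it sends $\Psi\cP'(>\phi)$ into $\cP'(>\phi)$. By the last part of Theorem \ref{induce}, it does the same to $\cP_h(>\phi)$. Hence $\otimes\cO(-1)$ lowers phases by at most $1$, by \eqref{sandwich}.

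Since $\Phi(F'\boxtimes\cO_y)=(F',F')$, the functor $F'\mapsto F'\boxtimes\cO_y$ from $\sigma_{h_\infty}$ to $\sigma_h$ preserves charges and has amplitude at most $1$. By Lemma \ref{unique}(a) it has amplitude $0$, which gives (A) by induction. Lemma \ref{unique}(b) gives the twisting formula in the last variable. In the other variables it follows from induction and the uniqueness of induced stability conditions.
\end{proof}

Let $f$ be monic of degree $n$ with roots in $\HH$. Define $\pi\delta_k(f)$ as the maximum, over real intervals of length $k$, of the sum of the angles subtended at the roots. Thus $f\in\Omega_{m,n}$ means $\delta_m(f)<1$.

\begin{prop}\label{proj}
There is a continuous family $\sigma_f$ on $D(X\times\PP^n)$, parametrized by $\sigma$ and all such $f$, with $Z_f(E)=\lambda_f(L_E)$. Each $\sigma_f$ lies over $\sigma$, and $F\boxtimes\cO(k)$ is stable if $F$ is. If $k\ge0$ and $\delta_k(f)<1$, then
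\begin{equation}\label{twist}
\cP_f(\phi)\otimes\cO(-k)\subset\cP_f[\phi-\delta_k(f),\phi],\qquad
|Z_f(E(\pm k))|\le\max_{t\in\Delta}\Bigl|\frac{f(t\pm k)}{f(t)}\Bigr|\,\ms_f(E).
\end{equation}
\end{prop}
\begin{proof}
Let $h$ be the symmetric polynomial, of degree at most one in each variable, with $h(t,\dots,t)=f(t)$. The Grace--Walsh--Szeg\H o theorem \cite[Section 3.4]{RS02} says that $h$ has no zero on $\Delta^n$ if $f$ has none on $\Delta$. So $h\in\mathcal U_n$.

Let $e_j$ be the $j$-th unit vector. The ratio $h(t-e_j)/h(t)$ has the form $(t_j-1-\zeta)/(t_j-\zeta)$, with $\zeta$ in a compact subset of $\HH$. By \eqref{sharp}, $\otimes\cO(-e_j)$ does not raise phases. For $f=(t-ia)^n$, it lowers them by at most $1/(\pi a)$. So for large $a$, Lemma \ref{unique}(b) shows that $\sigma_h$ is invariant under permutations of the factors. The set of all $f$ is connected, so by (S1) this invariance holds for every $f$.

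Let $\gamma\colon(\PP^1)^n\to\PP^n$ be the quotient map, which is finite and flat. Then $\gamma^*\gamma_*E$ has a filtration with factors $w^*E\otimes\cO(-k_w)$, where $w\in S_n$ and $k_w\in\mathbb Z_{\ge0}^n$ \cite[Section 4]{Li26}, \cite{LLL}. Here is a proof in any characteristic. The fibre product $\{\sum y_j=\sum x_j\}$ is a tower of finite flat covers, obtained by choosing $y_1$ on the divisor $\sum x_j$, then $y_2$ on the residual divisor, and so on. The structure sheaf of the first stage is filtered by the sheaves $\cO_{\{y_1=x_l\}}(-\sum_{j<l}\{x_j=x_l\})$. Over $\{y_1=x_l\}$, the rest of the tower is the same construction with $n-1$ variables, and induction concludes.

Thus $\gamma^*\gamma_*$ does not raise phases. It is right adjoint to $\Phi\Psi$, where $\Phi=\gamma^*$ and $\Psi=\gamma_*(-\otimes\omega_\gamma)$. Apply Theorem \ref{induce} with $\varepsilon=0$, and divide the charge by $n!$. We obtain $\sigma_f$ with $Z_f(F\boxtimes\cO(k))=Z(F)f(k)/n!$, which is the asserted charge.

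Condition (A), the stability of $F\boxtimes\cO(k)$, and the formula $\sigma_f\otimes\cO(k)=\sigma_{f(\cdot-k)}$ can be checked after applying $\gamma^*$. Condition (B) holds for the objects $\gamma_*G$ by the projection formula, and these generate $D(\PP^n)$ because $\gamma^!$ is conservative.

Finally, $\arg(f(t-k)/f(t))$ lies in $[-\pi\delta_k(f),0]$ for real $t$, hence on $\Delta$ by the maximum principle. Lemma \ref{linear}, applied to the families $(f(\cdot\pm k)-wf)/(1-w)$, gives \eqref{twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Choose a finite morphism $\pi\colon Y\to\PP^n$ with $\pi^*\cO(1)=\cO(1)$. The sheaf $\pi_*\cO_Y$ is $m$-regular, so it has a finite resolution with a sum of copies of $\cO(-m-j)$ in degree $-j$. Let $f\in\Omega_{m,n}$, so that $\delta_1(f)\le\delta_m(f)<1$. By \eqref{twist}, the functor $\otimes\cO(-m-j)[j]$ lowers phases by at most $\delta_m(f)+j(\delta_1(f)-1)\le\delta_m(f)$. The same therefore holds for $\pi_*\pi^*$.

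Theorem \ref{induce}, with $\Phi=\pi_*$, now gives a continuous family with the required charges, and $\pi_*$ has amplitude at most $\delta_m(f)$. Condition (A) follows from \eqref{sandwich}. Condition (B) holds for the generators $\cO(j)$ by the mass bound, and it gives the stated support property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
The charge is $\lambda_f(L_E)$ for $f(k)=f_0(k-z)$, whose roots are $z-jm$. The angles subtended at these roots by $[t-m,t]$ add up to the angle subtended at $z$ by $[t,t+nm]$. This is less than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f(k)=\prod_{j=1}^n(k+j-z)$ we have $\lambda_f(L_E)=L_E(-z)$. The sum of angles for $[t-m,t]$ equals the sum of the angles subtended at $z$ by the intervals $[t+j-m,t+j]$, $1\le j\le n$. Counted with multiplicity, these intervals cover the same set as concentric intervals of lengths $m+n+1-2j$, $1\le j\le\min(m,n)$, centred at $t+\frac{n+1-m}2$. Each of these subtends its largest angle when the centre is $\re z$. Therefore
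\[
\delta_m(f)=\frac2\pi\sum_{j=1}^{\min(m,n)}\arctan\frac{m+n+1-2j}{2\im z},
\]
and existence follows from Theorem \ref{poly}.

Now let $\pi$ be the double cover, and let $z=\frac{n+1-m}2+ia_{m,n}$. The sum of angles for $[-m,0]$ equals $\pi$, and $|f(0)|=|f(-m)|$ by symmetry. So $f(0)+f(-m)=0$. Suppose that the family has a limit $\tau=(Z_\tau,\cP)$ at $z$, and let $\cP'$ be the slicing of $\sigma_f$ on $X\times\PP^n$. By continuity, $\pi_*$ has amplitude at most $1$, and $\cP'(\phi)\otimes\cO(-m)\subset\cP'[\phi-1,\phi]$.

Let $F$ be $\sigma$-stable, and put $S=F\boxtimes\cO_{\PP^n}$ and $E=\pi^*S$. Then $\pi_*E=S\oplus S(-m)$. The summands are stable with opposite charges, so their phases are $\phi$ and $\phi-1$ for some $\phi$. By Lemma \ref{compare}, $E\in\cP[\phi-1,\phi]$. Since $Z_\tau(E)=0$, the HN filtration of $E$ is a triangle $A\to E\to C$, with $A\in\cP(\phi)$ and $C\in\cP(\phi-1)$ both nonzero.

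We have $\pi_*C\in\cP'(\le\phi)$, and hence $\pi_*A\in\cP'[\phi-1,\phi]$. The charge of $\pi_*A$ has phase $\phi$, so its first HN factor $A'$ has phase $\phi$. The map $A'\to\pi_*E$ is nonzero, because $\Hom(A',\pi_*C[-1])=0$. It lands in the stable summand $S$, so $A'\to S$ is surjective in $\cP'(\phi)$. The composite $A'\to S\to\pi_*C$ vanishes and $\pi_*C\in\cP'(\le\phi)$, so $S\to\pi_*C$ is zero. By adjunction $E\to C$ is zero. This is impossible for the last HN factor.
\end{proof}

\section{Large volume limit and support property}\label{s5}

In this section $Y$ is a smooth projective variety of dimension $n$. We prove Theorem \ref{cone} by deforming the stability conditions of Theorem \ref{main}. This requires a support estimate which is uniform in the polarization.

\begin{lemma}\label{resol}
There are integers $c_0,\dots,c_n$, depending only on $n$, with the following property. Let $L$ be a line bundle and $W$ a bundle of rank $n$ such that $W\otimes L$ and $L\otimes(\det W)^{\pm1}$ are globally generated. Then $W$ is a direct summand in $D(Y)$ of a complex with terms $(L^{-c_j})^{\oplus2n}$ in degree $-j$, for $0\le j\le n$.
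\end{lemma}
\begin{proof}
A globally generated bundle of rank $r$ is generated by $r+n$ general sections. Put $W_0=W$, $c_0=1$ and $d_0=0$. Suppose that $W_j$ has rank $n$, that $W_j\otimes L^{c_j}$ is globally generated, and that $\det W_j=L^{d_j}\otimes(\det W)^{(-1)^j}$. Let $W_{j+1}$ be the kernel of a surjection $(L^{-c_j})^{\oplus2n}\to W_j$. It has rank $n$, and $d_{j+1}=-2nc_j-d_j$. The bundle $W_{j+1}^\vee\otimes L^{-c_j}$ is globally generated, and $W_{j+1}=\bigwedge^{n-1}W_{j+1}^\vee\otimes\det W_{j+1}$. So we can take $c_{j+1}=1-(n-1)c_j-d_{j+1}$.

The resulting complex has cohomology $W$ in degree $0$ and $W_{n+1}$ in degree $-n$. It splits, because $\operatorname{Ext}^{n+1}(W,W_{n+1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Put $a=2n\max(n+1,|c_0|,\dots,|c_n|)$, and let $H$ be the square of a very ample line bundle. Choose vector bundles $V_1,\dots,V_s$, including $M_1,\dots,M_\rho$, whose span contains $\Gamma$. Put $u_j=[V_j]/\operatorname{rk}V_j-1$. Any product of $n+1$ of the $u_j$ vanishes, and $\Gamma-1$ is a linear combination of them.

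Let $N$ be a multiple of $n$, to be fixed below. For $t\in\{0,\dots,N\}^s$, let $G_t=\bigotimes V_j^{\otimes t_j}$, of rank $r_t$. Choose an exact sequence
\[
0\to W_t\to A_t^{\oplus(r_t+n)}\to G_t\to0
\]
with $A_t$ a line bundle. Fujita's theorem \cite{Fuj83} says that Serre vanishing holds uniformly under nef twists. Together with Castelnuovo--Mumford regularity, it gives an ample class $\omega_1$ such that every line bundle $L$ with $L-\omega_1$ nef has the following properties. It is globally generated, $\cO_Y$ is $(n+1)$-regular for $L$, and Lemma \ref{resol} applies to the finitely many bundles
\begin{equation}\label{list}
W_t,\qquad A_t\oplus\cO^{n-1},\qquad H^{-1}\oplus\cO^{n-1}.
\end{equation}

For such an $L$, let $\tau$ be given by Theorem \ref{main} with $m=n+1$ and $z=ia$. Its charge is $Z_\tau(E)=Z(p_*(E\otimes L^{-ia}))$. The roots of the corresponding $f$ have imaginary part $a$. So $\delta_k(f)\le nk/(\pi a)$, and $|f(t\pm k)/f(t)|\le(1+k/a)^n$ on $\Delta$.

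Let $E$ be $\tau$-semistable of phase $\phi$, and let $|j|\le a/(2n)$. By \eqref{twist} and \eqref{sandwich}, the phases of $\pi_*E$ and of $E\otimes L^j$ are within $1/\pi<1/3$ of $\phi$. Using \eqref{twist} again, we get
\[
\ms_\tau(E\otimes L^j)\le2|Z_\tau(E\otimes L^j)|\le4\,\ms_f(\pi_*E)\le8\,\ms_\tau(E).
\]
By (S3), $\ms_\tau(E\otimes L^j)\le8\,\ms_\tau(E)$ for all $E$. By Lemma \ref{resol}, tensoring with a bundle in \eqref{list} lowers phases by at most $1/3$, and multiplies masses by at most $C_1=16n(n+1)$. Hence $\ms_\tau(E\otimes G_t)\le r_t(n+2)C_1\ms_\tau(E)$.

The polynomial $Q(t)=Z_\tau(E\otimes\prod(1+u_j)^{t_j})$ has degree at most $n$. We have just shown that $|Q|\le(n+2)C_1\ms_\tau(E)$ on $\{0,\dots,N\}^s$. Interpolating $Q(Nx)$ on $\{0,\frac1n,\dots,1\}^s$ bounds the coefficient of $t^\alpha$ by a constant times $N^{-|\alpha|}\ms_\tau(E)$. The number $Z_\tau(E\otimes u^\alpha)$ is the $\alpha$-th finite difference of $Q$ at $0$. Therefore
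\begin{equation}\label{support}
|Z_\tau(E\otimes u^\alpha)|\le\frac{C_2}N\,\ms_\tau(E)\qquad(\alpha\ne0),
\end{equation}
where $C_2$ depends only on $n$ and $s$.

Consider the classes $x=\Gamma\prod M_j^{-b_j-ia\theta_j}$ with $b,\theta\in[0,1]^\rho$. Each $x-1$ is a combination of the $u^\alpha$ with $1\le|\alpha|\le n$, and the coefficients are bounded independently of $N$. By \eqref{support} we can fix $N$, and with it $\omega_1$, so that
\[
|Z_\tau(E\otimes x)-Z_\tau(E)|\le\tfrac14\ms_\tau(E)
\]
for all $X$, $\sigma$, $L$, $x$ and $E$. By (B), we may enlarge the lattice of $\tau$ so that $Z_\tau(-\otimes x)$ factors through it. Since $\frac14<\sin\frac\pi{10}$, (S1) gives a stability condition $\tau_x$ with this charge, at distance less than $\frac1{10}$ from $\tau$. A $\tau_x$-semistable object $E$ satisfies
\[
(\cos\tfrac\pi{10}-\tfrac14)\,\ms_\tau(E)\le|Z_\tau(E\otimes x)|,
\]
so $\tau_x$ satisfies (B). The functor $\otimes H^{-1}$ lowers $\tau_x$-phases by at most $\frac13+\frac15$. So $\tau_x$ satisfies (A), by Lemma \ref{unique}(a).

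Choose $\omega_0$ such that $\omega_0/a-\omega_1-\sum\theta_jM_j$ is ample for all $\theta\in[0,1]^\rho$. If $\im\xi-\omega_0$ is ample, rounding coordinates gives
\[
\xi=M+iaL+\sum(b_j+ia\theta_j)M_j.
\]
Here $M$ and $L$ are integral combinations of the $M_j$, the class $L-\omega_1$ is ample, and $b,\theta\in[0,1]^\rho$. Then $\sigma_\xi=\tau_x\otimes M$ has the required charge and lies over $\sigma$. By Lemma \ref{unique}(b), it does not depend on any choices.

It remains to prove continuity. The classes $\Gamma e^{-\xi}$ lie in a finite-dimensional space, so by (B) all $\sigma_\xi$ have the support property for one lattice. For $(\sigma',\xi')$ near $(\sigma,\xi)$, deform $\sigma_\xi$ to have the charge of $\sigma'_{\xi'}$. The functor $\otimes H^{-1}$ still lowers phases by at most $1$. The deformation satisfies (A) for $\sigma'$ by Lemma \ref{unique}(a), so it equals $\sigma'_{\xi'}$ by Lemma \ref{unique}(b).
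\end{proof}

\begin{remark}
Suppose that $\sigma$ is numerical and has a mass--Hom bound, that is, $\dim\Hom(A,F)\le C_A\ms_\sigma(F)$ for all $A,F\in D(X)$. By (B) and adjunction, the stability conditions constructed here have a mass--Hom bound as well. By \cite{Che26}, they then satisfy the support property for the full numerical Grothendieck group of $X\times Y$.
\end{remark}

\end{document}
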